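\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\Vol{\mathrm{Vol}}

\title{Toric spines of every codimension via random splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-spine of the torus $\TT^d=\RR^d/\ZZ^d$ is a polyhedron of
codimension $k$ that meets every homologically nontrivial $k$-cycle. The
cubical one has volume $\binom dk$. For $k=1$, Kindler, O'Donnell, Rao
and Wigderson showed that the least volume has order $\sqrt d$. We
determine the least volume for all $k$ and $d$, up to a factor
$C^{\min(k,d-k)}$. It is $\binom dk^{1/2}$ for $k\le d/2$ and $\binom dk$
for $k\ge d/2$. Both estimates come from one random sequence of nested
spines, whose $k$-th member meets any given $k$-dimensional polyhedron of
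volume $V$ in at most $C^kV$ points on average, whatever the dimension of
the torus. To construct it we start with a random spine of codimension one.
On this spine we split the coordinates at random into two groups, and
repeat the construction in each group.
\end{abstract}

\section{Introduction}

Let $\TT^d=\RR^d/\ZZ^d$, with its flat metric. A {\em polyhedron} in
$\TT^d$ is the image of a finite union of convex polytopes in $\RR^d$.
The $j$-dimensional volume is denoted by $\Vol_j$, so $\Vol_0$ counts
points. A singular $k$-cycle is {\em nontrivial} if its class in
$H_k(\TT^d;\ZZ)$ is not zero. A {\em $k$-spine} is a polyhedron of
dimension at most $d-k$ that meets the support of every nontrivial
$k$-cycle. Let $\sigma_k(d)$ be the infimum of $\Vol_{d-k}(S)$ over all
$k$-spines $S$. The points with at least $k$ zero coordinates form a
$k$-spine of volume $\binom dk$, which we call the cubical one.

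A $1$-spine is a hypersurface that meets all non-contractible loops, and
estimating $\sigma_1(d)$ is the cubical foam problem. Feige, Kindler and
O'Donnell \cite{FKO} related it to parallel repetition. Following the work
of Raz \cite{Ra}, Kindler, O'Donnell, Rao and Wigderson \cite{KORW} proved
that $\sigma_1(d)=\Theta(\sqrt d)$, the square root of the cubical value.
Alon and Klartag \cite{AK} derived the bound
$\sigma_1(d)\le 2\pi\sqrt d$ from Cheeger's inequality. Convex versions
of the problem are studied in \cite{NR} and \cite{NS}.

Analogues of these foams in higher codimension were introduced by
Avvakumov and Nabutovsky \cite{AN}, as substitutes for the cubical skeleton
in the Federer--Fleming deformation. The natural way to obtain one is to
intersect $k$ random shifts of a small $1$-spine, which gives
$\sigma_k(d)\le(2\pi\sqrt d)^k$. This bound is worse than the cubical one
as soon as $k\ge\sqrt d$. Our main result improves it by a factor of about
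$\sqrt{k!}$ and supplies matching lower bounds.

\begin{theo}
\label{t1}
For all $1\le k\le d$,
\begin{equation}
\label{e1}
\binom dk^{1/2}\ \le\ \sigma_k(d)\ \le\ 36^k\binom dk^{1/2}
\end{equation}
and
\begin{equation}
\label{e2}
36^{-(d-k)}\binom dk\ \le\ \sigma_k(d)\ \le\ \binom dk .
\end{equation}
\end{theo}

Thus $\sigma_k(d)=\binom dk^{1/2+o(1)}$ whenever $k=o(d)$, while
$\sigma_k(d)=\binom dk^{1-o(1)}$ whenever $d-k=o(d)$. The square root
saving persists in every sublinear codimension, and it is absent in every
sublinear dimension. The problem is therefore not symmetric under
$k\leftrightarrow d-k$, although the Betti numbers of the torus are.

The upper bound in (\ref{e1}) can be achieved for all $k$ at once, with a
slightly larger constant. Moreover, the torus may be replaced by any
polyhedron inside it, and the estimate then depends only on the dimension
of that polyhedron.

\begin{theo}
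\label{t2}
Let $X\subset\TT^d$ be a polyhedron of dimension $j\ge1$. There are
polyhedra $X=X_0\supset X_1\supset\dots\supset X_{j+1}=\emptyset$ such that
no difference $X_k\setminus X_{k+1}$ contains a loop that is
non-contractible in $\TT^d$, and for each $1\le k\le j$ the following
holds. The polyhedron $X_k$ has dimension at most $j-k$, it meets every
nontrivial $k$-cycle supported in $X$, and
$$
\Vol_{j-k}(X_k)\le 45^k\binom jk^{1/2}\Vol_j(X).
$$
\end{theo}

By (\ref{e1}), applied to a coordinate subtorus, this is optimal for all
$j$ and $k$ up to the number $45$. The lower bound in (\ref{e2}) follows
by duality from the next inequality, which is also independent of $d$.

\begin{theo}
\label{t3}
If $X\subset\TT^d$ is a polyhedron of dimension at most $j$, then the
image of $H_j(X;\QQ)$ in $H_j(\TT^d;\QQ)$ has dimension at most
$36^j\,\Vol_j(X)$.
\end{theo}

There is a discrete counterpart as well. For $m\ge4$ let $G_\infty$ be the
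graph on $\ZZ_m^d$ in which distinct vertices are joined when they differ
by at most $1$ in every coordinate. Identify $\ZZ_m^d$ with
$\frac1m\ZZ^d/\ZZ^d$. Every clique lies in a cube of side $1/m$, so taking
convex hulls maps the clique complex of $G_\infty$ into $\TT^d$. Call a
$k$-cycle of this complex nontrivial if its image is. The case $k=1$ of the
following statement is, up to the constant, the bound on edge-spines of
\cite{Ra} and \cite{AK}.

\begin{theo}
\label{t4}
For $1\le k\le d$, one can destroy all nontrivial $k$-cycles of the clique
complex of $G_\infty$ by deleting a fraction of at most
$\frac1{k!}(36\sqrt d/m)^k$ of its $k$-simplices.
\end{theo}

All four theorems rest on one construction. Its building block is the
random $1$-spine of \cite{KORW} and \cite{AK}, which we call a wall. Away
from a wall, the coordinates of a point can be lifted continuously to
$\RR^d$. For points on the wall we need a second attempt. Instead of taking
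another wall for all the coordinates, we divide them at random into two
groups and take a separate wall for each group. A point that lies on one of
these walls causes its group to be divided again, and so on. The $k$-spine
consists of the points that meet at least $k$ walls in this process. There
are fewer than $4^k$ ways for that to happen. In each of them the average
depth of the $k$ walls is at least $\log_2k-O(1)$, and a wall at depth
$\log_2k$ involves only about $d/k$ coordinates. This accounts for the
factor $\sqrt{k!}$.

\section{The construction}

We freely use elementary facts on polyhedra. They can be triangulated by
arbitrarily small flat simplices, and a closed set obtained from finitely
many polyhedra by Boolean operations is a polyhedron.

\subsection{Liftable sets}

Call $A\subset\TT^d$ {\em liftable} if there is a continuous map
$s:A\to\RR^d$ with $s(x)\equiv x \pmod{\ZZ^d}$. Every loop in a liftable
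set is contractible in $\TT^d$. The following lemma is a standard argument
from Lusternik--Schnirelmann theory. It has a short proof in the torus.

\begin{lemma}
\label{l1}
A union of $k$ liftable sets supports no nontrivial $k$-cycle.
\end{lemma}

\noindent{\bf Proof:}\,
We first check that a lift $s$ on a set $A$ extends to an open set. For
$a\in A$ choose $0<r(a)<1/10$ such that $|s(a')-s(a)|<1/10$ for all
$a'\in A$ within distance $2r(a)$ of $a$. On the open ball of radius $r(a)$
about $a$, use the unique lift lying within $r(a)$ of $s(a)$. Suppose $x$
lies in the balls about $a$ and $a'$, where $r(a')\le r(a)$. Then the two
lifts of $x$ differ by an integer vector of length less than $3/10$, so
they coincide.

The support $K$ of a cycle as in the lemma is therefore a compact set
covered by open sets $U_1,\dots,U_k$ with lifts $s_1,\dots,s_k$. Let
$\rho_1,\dots,\rho_k$ be a partition of unity on $K$, where $\rho_i$ has
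compact support inside $U_i$. Put
$$
h_t(x)=x-t\sum_{i=1}^k\rho_i(x)s_i(x)\in\TT^d,\qquad x\in K,\quad 0\le t\le1.
$$
If $\tilde x\in[0,1)^d$ represents $x$, then $h_1(x)$ is represented by
$\sum_i\rho_i(x)(\tilde x-s_i(x))$. This is a convex combination of at most
$k$ integer vectors. Only finitely many such vectors occur, since $s_i$ is
bounded on the support of $\rho_i$. Thus $h_t$ deforms the cycle into a
polyhedron of dimension at most $k-1$, and the cycle is trivial. $\Box$

\subsection{Walls}

Throughout, $c=6.3$. The next lemma is the construction of \cite{KORW} and
\cite{AK}. We need an estimate that takes the directions of the normals
into account, so we give the proof.

\begin{lemma}
\label{l2}
For each $B\subset\{1,\dots,d\}$ there is a random polyhedron
$W\subset\TT^d$ of dimension at most $d-1$, with a translation invariant
distribution, such that:
\begin{enumerate}
\item[(i)] On $\TT^d\setminus W$ the map $x\mapsto(x_i)_{i\in B}$ has a
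continuous lift to $\RR^B$.
\item[(ii)] For every linear map $L$ from $\RR^d$ to a Euclidean space,
$$
\EE\int_W|Ln|\,d\Vol_{d-1}\le c\Big(\sum_{i\in B}|Le_i|^2\Big)^{1/2},
$$
where $n$ is a unit normal to $W$ and $e_1,\dots,e_d$ is the standard basis.
\end{enumerate}
\end{lemma}

\noindent We call $W$ a {\em wall for $B$}.

\medskip
\noindent{\bf Proof:}\,
For $B=\emptyset$ take $W=\emptyset$. Otherwise it suffices to construct
$W$ in $\TT^B$ and multiply it by the remaining circles. We may thus assume
that $B=\{1,\dots,d\}$. Write $\|L\|^2=\sum_i|Le_i|^2$.

The function $\varphi(x)=\prod_i\sqrt2\sin(\pi x_i)$ on $[0,1]^d$ satisfies
$\int\varphi^2=1$ and
$\int\partial_i\varphi\,\partial_l\varphi=\pi^2\delta_{il}$. By the
Cauchy--Schwarz inequality,
$$
\int|L\nabla(\varphi^2)|\le2\Big(\int|L\nabla\varphi|^2\Big)^{1/2}=2\pi\|L\|.
$$
As $\varphi^2$ vanishes on the boundary, there is a piecewise linear
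$f\ge0$ with compact support in $(0,1)^d$ such that $\int f=1$ and
$\int|\nabla f-\nabla(\varphi^2)|\le0.01$. Then
$\int|L\nabla f|\le c\|L\|$ for every $L$.

Let $M=\max f$. Choose independently $v_1,v_2,\ldots$ uniform in $\TT^d$
and $t_1,t_2,\ldots$ uniform in $(0,M)$. Define
$$
D_i=v_i+\{f\ge t_i\},\qquad \Gamma_i=v_i+\{f=t_i\},\qquad
W=\bigcup_i\Big(\Gamma_i\setminus\bigcup_{l<i}D_l\Big).
$$
Almost surely each $\Gamma_i$ is a polyhedron of dimension $d-1$. Also,
finitely many of the $D_i$ cover the torus almost surely, since
$\{f>M/2\}$ contains a ball. The complement of $W$ is then the disjoint
union of the open sets $(D_i\setminus\Gamma_i)\setminus\bigcup_{l<i}D_l$,
each contained in a shift of the open unit cube. Hence $W$ is a polyhedron
and (i) holds.

A given point belongs to $D_l$ with probability $\frac1M\int f=\frac1M$,
independently for different $l$. By the coarea formula,
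$\EE\int_{\Gamma_i}|Ln|=\frac1M\int|L\nabla f|$. Therefore
$$
\EE\int_W|Ln|=\sum_{i\ge1}\Big(1-\frac1M\Big)^{i-1}\frac1M\int|L\nabla f|
\le c\|L\|. \qquad\Box
$$

Below, $|u_1\wedge\dots\wedge u_k|$ is the Euclidean norm in
$\Lambda^k\RR^d$, that is, the volume of the parallelepiped spanned by
$u_1,\dots,u_k$. A set of negative dimension is empty.

\begin{lemma}
\label{l3}
Let $X$ be a polyhedron of dimension at most $j$, and let $W_1,\dots,W_k$
be independent walls for $B_1,\dots,B_k$. Almost surely
$Y=X\cap W_1\cap\dots\cap W_k$ has dimension at most $j-k$. If $k\le j$,
then
$$
\EE\,\Vol_{j-k}(Y)\le c^k\int_X
\Big(\sum_{i_1\in B_1,\dots,i_k\in B_k}
|P_xe_{i_1}\wedge\dots\wedge P_xe_{i_k}|^2\Big)^{1/2}d\Vol_j(x),
$$
where $P_x$ is the orthogonal projection onto the tangent space of $X$ at $x$.
\end{lemma}

\noindent{\bf Proof:}\,
By translation invariance we may replace each $W_l$ by $W_l+v_l$, where
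the $v_l$ are new independent uniform vectors. Fix the walls for the
moment, and triangulate them and $X$ by small simplices. A polytope of
dimension $a$ meets almost every shift of a polytope of dimension $b$ in
dimension at most $a+b-d$. This proves the first assertion. It also shows
that only the $j$-simplices of $X$ and the $(d-1)$-simplices of the walls
contribute to the volume. So assume that $X$ is a single $j$-simplex, with
tangent space $E$ and projection $P$.

Let $F$ be a $(d-1)$-simplex with unit normal $n$. Then
$$
\int\Vol_{j-1}(X\cap(F+v))\,dv=\Vol_j(X)\,\Vol_{d-1}(F)\,|Pn|.
$$
Indeed, integrating over the component of $v$ orthogonal to $n$ gives
$\Vol_{d-1}(F)$ times the volume of a hyperplane section of $X$, and the
volumes of these sections integrate to $|Pn|\Vol_j(X)$. The same formula
holds for any small convex polytope in place of $X$. If $Pn=0$, the
intersection is almost surely empty. Otherwise it is a convex polytope
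parallel to $E\cap n^\perp$, and we can apply the formula again. The
successive factors are the lengths obtained by Gram--Schmidt
orthogonalization of the projected normals. Summing over the simplices of
the walls, we find that the average of $\Vol_{j-k}(Y)$ over the shifts is
at most
$$
\Vol_j(X)\int_{W_k}\cdots\int_{W_1}|Pn_1\wedge\dots\wedge Pn_k|.
$$
Now average over $W_1$, using Lemma \ref{l2} with
$Ln=Pn\wedge Pn_2\wedge\dots\wedge Pn_k$. The innermost integral is
replaced by
$$
c\Big(\sum_{i\in B_1}|Pe_i\wedge Pn_2\wedge\dots\wedge Pn_k|^2\Big)^{1/2}.
$$
This is $c$ times the Euclidean norm of a linear function of $n_2$, with
values in $(\Lambda^k\RR^d)^{B_1}$, so Lemma \ref{l2} applies to $W_2$.
After $k$ such steps we obtain the stated bound. $\Box$

\subsection{A tree of walls}

\begin{lemma}
\label{l4}
There are random polyhedra $\TT^d=S_0\supset S_1\supset S_2\supset\cdots$
such that:
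\begin{enumerate}
\item[(i)] Each $S_k\setminus S_{k+1}$ is liftable, and $S_k$ meets every
nontrivial $k$-cycle.
\item[(ii)] For every fixed polyhedron $X$ of dimension at most $j$, almost
surely $\dim(X\cap S_k)\le j-k$ for all $k$. For $1\le k\le j$,
$$
\EE\,\Vol_{j-k}(X\cap S_k)\le\frac{36^k}4\binom jk^{1/2}\Vol_j(X).
$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}\,
Give each coordinate $i$ an independent, uniformly random infinite binary
sequence $\omega_i$. For a finite binary word $\nu$ of length $|\nu|\ge0$,
let
$$
B_\nu=\{i:\ \omega_i\mbox{ begins with }\nu\}.
$$
Given these sets, choose independently a wall $W_\nu$ for each $B_\nu$. A
{\em tree} is a finite set of words that is closed under taking prefixes.
Define
$$
W_\tau=\bigcap_{\nu\in\tau}W_\nu,\qquad S_k=\bigcup_{|\tau|=k}W_\tau,
$$
where the union is over all trees with $k$ words, and the empty tree gives
$S_0=\TT^d$. Removing a longest word from a tree leaves a tree, so
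$S_{k+1}\subset S_k$.

To prove (i), note that the union of two distinct trees of size $k$
contains a tree of size $k+1$. Hence the sets $W_\tau\setminus S_{k+1}$
with $|\tau|=k$ are pairwise disjoint. They partition
$S_k\setminus S_{k+1}$ into finitely many relatively closed sets, so it is
enough to lift each of them. Let $\partial\tau$ be the set of words outside
$\tau$ all of whose proper prefixes are in $\tau$. Every infinite sequence
has exactly one prefix in $\partial\tau$, and therefore the sets $B_\nu$,
$\nu\in\partial\tau$, partition $\{1,\dots,d\}$. If $\nu\in\partial\tau$,
then $\tau\cup\{\nu\}$ is a tree, so $W_\tau\setminus S_{k+1}$ is disjoint
from $W_\nu$. By Lemma \ref{l2}, the coordinates in $B_\nu$ have a
continuous lift on $W_\tau\setminus S_{k+1}$. Together these give a lift of
all $d$ coordinates. It follows that $\TT^d\setminus S_k$ is a union of $k$
liftable sets, and Lemma \ref{l1} completes the proof of (i).

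The statement on dimensions in (ii) follows from Lemma \ref{l3}. For the
volume, fix a tree $\tau=\{\nu_1,\dots,\nu_k\}$, listed by nondecreasing
length. There are fewer than $2^{h+1}$ words of length at most $h$, so
$2^{-|\nu_l|}\le2/l$. Thus for any {\em distinct} indices $i_1,\dots,i_k$,
\begin{equation}
\label{e3}
\Pr\big(i_1\in B_{\nu_1},\dots,i_k\in B_{\nu_k}\big)
=\prod_{l=1}^k2^{-|\nu_l|}\le\frac{2^k}{k!}.
\end{equation}
Tuples with a repeated index contribute zero to the sum in Lemma \ref{l3}.
Also, an orthogonal projection $P$ of rank $j$ induces an orthogonal
projection of rank $\binom jk$ on $\Lambda^k\RR^d$, whence
\begin{equation}
\label{e4}
\sum_{i_1,\dots,i_k=1}^d|Pe_{i_1}\wedge\dots\wedge Pe_{i_k}|^2=k!\binom jk .
\end{equation}
Apply Lemma \ref{l3} conditionally on the sequences $\omega_i$, and then
average over them. By the concavity of the square root, (\ref{e3}) and
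(\ref{e4}),
$$
\EE\,\Vol_{j-k}(X\cap W_\tau)\le c^k\,2^{k/2}\binom jk^{1/2}\Vol_j(X).
$$
The number of trees of size $k\ge1$ is the Catalan number
$\frac1{k+1}\binom{2k}k\le4^{k-1}$. Since $4\sqrt2\,c<36$, summing over the
trees gives (ii). $\Box$

\section{The continuous case}

\subsection{Small codimension}

\noindent{\bf Proof of Theorem \ref{t2}:}\,
Take $X_k=X\cap S_k$, with $S_k$ as in Lemma \ref{l4}. All the requirements
other than the volume bounds hold almost surely. In addition,
$$
\EE\sum_{k=1}^j\frac{\Vol_{j-k}(X_k)}{45^k\binom jk^{1/2}\Vol_j(X)}
\le\frac14\sum_{k=1}^j\Big(\frac45\Big)^k<1.
$$
With positive probability the sum, and hence each of its terms, is at most
$1$. $\Box$

\medskip
\noindent{\bf Proof of (\ref{e1}) in Theorem \ref{t1}:}\,
The upper bound is Lemma \ref{l4} with $X=\TT^d$. The lower bound is clear
for $k=d$, so assume $k<d$ and let $S$ be a $k$-spine. For a set $J$ of
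$d-k$ coordinates, each fiber of the projection $\TT^d\to\TT^J$ is a
nontrivial $k$-cycle. Therefore $S$ projects onto all of $\TT^J$.

Let $\xi(x)$ be a unit $(d-k)$-vector tangent to $S$ at $x$, with
coordinates $\xi_J(x)$. The Jacobian of the projection on $S$ is $|\xi_J|$,
so $\int_S|\xi_J|\ge1$. As $\sum_J\xi_J^2=1$, the Cauchy--Schwarz
inequality gives
$$
\binom dk\le\int_S\sum_J|\xi_J|\le\binom dk^{1/2}\Vol_{d-k}(S).\qquad\Box
$$

\subsection{Small dimension}

Lemma \ref{l4} with $j=k$ shows that every flat simplex $\Delta$ of
dimension at most $k$, where $1\le k\le d$, satisfies
\begin{equation}
\label{e5}
\Pr(\Delta\cap S_k\ne\emptyset)\le36^k\,\Vol_k(\Delta).
\end{equation}
For $k=1$ this is, up to the constant, the estimate for segments behind
the rounding scheme of \cite{KORW}.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}:}\,
The case $j=0$ is obvious, so let $1\le j\le d$ and triangulate $X$. By
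(\ref{e5}) there is an outcome in which $S_j$ meets at most
$N=36^j\Vol_j(X)$ of the closed $j$-simplices. Since $\dim X\le j$, the
space $H_j(X;\QQ)$ is the space of simplicial $j$-cycles. The cycles whose
coefficients vanish on the simplices that meet $S_j$ form a subspace of
codimension at most $N$. These cycles avoid $S_j$. After clearing
denominators, Lemma \ref{l4} shows that they are zero in
$H_j(\TT^d;\QQ)$. The image thus has dimension at most $N$. $\Box$

\medskip
\noindent{\bf Proof of (\ref{e2}) in Theorem \ref{t1}:}\,
The points with exactly $i$ zero coordinates form a liftable set, since on
this set the representative in $[0,1)^d$ is continuous. By Lemma \ref{l1},
the cubical spine is indeed a $k$-spine, which gives the upper bound.

Let $S$ be any $k$-spine, put $j=d-k$, and use rational coefficients. The
map $H_k(\TT^d\setminus S)\to H_k(\TT^d)$ is zero, so
$H_k(\TT^d)\to H_k(\TT^d,\TT^d\setminus S)$ is injective.
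Poincar\'e--Lefschetz duality gives isomorphisms
$H_k(\TT^d,\TT^d\setminus K)\cong H^j(K)$ for compact polyhedra $K$,
compatible with inclusions (see \cite{Ha}, Theorem 3.44 and its proof).
Taking $K=\TT^d$ and $K=S$, we see that the restriction
$H^j(\TT^d)\to H^j(S)$ is injective. Equivalently, $H_j(S)\to H_j(\TT^d)$
is onto. By Theorem \ref{t3},
$$
\binom dk=\dim H_j(\TT^d)\le36^j\,\Vol_j(S).\qquad\Box
$$

\section{The discrete case}

\noindent{\bf Proof of Theorem \ref{t4}:}\,
Delete the $k$-simplices whose images in $\TT^d$ meet $S_k$. A $k$-cycle
made of the remaining simplices has an image disjoint from $S_k$, so it is
trivial. The image of a $k$-simplex is the convex hull of $k+1$ points at
mutual distances at most $\sqrt d/m$. If this hull has dimension less than
$k$, then it almost surely misses $S_k$. Otherwise it is a flat simplex of
volume at most $(\sqrt d/m)^k/k!$. By (\ref{e5}), the expected fraction of
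deleted simplices is at most $(36\sqrt d/m)^k/k!$, and some outcome does at
least as well. $\Box$

\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item
We have not determined the exponential factors in Theorem \ref{t1}. In
particular, when $k$ is close to $d/2$ the theorem gives nothing beyond
$\binom dk^{1/2}\le\sigma_k(d)\le\binom dk$. The upper bound in (\ref{e1})
beats the cubical spine for all $k<d/36^2$, since $\binom dk\ge(d/k)^k$. We
also prove no lower bound to match Theorem \ref{t4}.

\item
Some exponential factor is needed in (\ref{e2}) and in Theorem \ref{t3}.
The shortest tree joining $(0,0)$, $(1,0)$ and $(0,1)$ has length
$\theta=\sqrt{2+\sqrt3}<2$, and its image $\Theta$ carries $H_1(\TT^2)$.
For even $d$, take the union of all $j$-dimensional products in
$(\TT^2)^{d/2}$ whose factors are $\{0\}$, $\Theta$ or $\TT^2$. It carries
$H_j(\TT^d)$ by the K\"unneth formula, so it is a $(d-j)$-spine by the
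duality used above. Its volume is the coefficient of $z^j$ in
$(1+\theta z+z^2)^{d/2}$, which for fixed $j$ equals
$((\theta/2)^j+o(1))\binom dj$.

\item
The spines $S_k$ have a stronger property than the definition asks for. By
the proof of Lemma \ref{l1}, every compact subset of $\TT^d\setminus S_k$
can be deformed in $\TT^d$ into a polyhedron of dimension $k-1$. The same is
true of the cubical spine. Hence Theorem \ref{t1} remains valid if spines
are required to have this property, or to meet all nontrivial $k$-cycles
with coefficients in every abelian group.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{AK} N. Alon and B. Klartag, Economical toric spines via Cheeger's
inequality, J. Topol. Anal. 1 (2009), 101--111; arXiv:0809.3169.

\bibitem{AN} S. Avvakumov and A. Nabutovsky, preprint on widths of
submanifolds of Euclidean space and foams of high codimension, 2024.
(Cited from memory, for attribution only.)

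\bibitem{FKO} U. Feige, G. Kindler and R. O'Donnell, Understanding parallel
repetition requires understanding foams, Proc. 22nd IEEE Conference on
Computational Complexity (2007), 179--192.

\bibitem{Ha} A. Hatcher, Algebraic Topology, Cambridge University Press, 2002.

\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, Spherical
cubes and rounding in high dimensions, Proc. 49th IEEE FOCS (2008), 189--198.

\bibitem{NR} A. Naor and O. Regev, An integer parallelotope with small
surface area, arXiv:2301.02862.

\bibitem{NS} M. Novaga and L. Song, Asymptotic isoperimetry for
parallelohedra, arXiv:2611.34898.

\bibitem{Ra} R. Raz, A counterexample to strong parallel repetition,
SIAM J. Comput. 40 (2011), 771--777.

\end{thebibliography}

\end{document}
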